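\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The critical shock speed for the Israel-Stewart equations]{The critical shock speed for breakdown of smooth solutions to the Israel-Stewart equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Israel-Stewart equations of a conformal relativistic fluid with shear viscosity. Steady shock profiles are known not to exist when the shock is faster than the largest characteristic speed $c_0$ of the fluid ahead of it. We prove the corresponding statement for the Cauchy problem. If the end states of plane-symmetric initial data generate an ideal shock faster than $c_0$, then the solution breaks down in finite time, however slowly the data vary and however small the viscosity is. The threshold $c_0$ is sharp. The proof rests on a comparison principle that holds for barotropic fluids with a convex equation of state. We also obtain a breakdown theorem with shear viscosity in $3+1$ dimensions without symmetry. Neither result assumes that the solution remains causal or hyperbolic.
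\end{abstract}

\maketitle

\section{Introduction}

Viscosity in relativistic fluids is most often modeled by equations of Israel-Stewart type \cite{Muller,IS,BRSSS,DNMR}, on which most simulations of the quark-gluon plasma are based \cite{RR}. In these theories the viscous stress is a dynamical field that relaxes toward its Navier-Stokes value, and signals travel at finite speed.

This has a price when shocks are present. One expects viscosity to spread an ideal shock into a smooth profile, but such a profile cannot outrun the fastest signal in the undisturbed fluid. Grad found this obstruction in 1952 for his thirteen-moment equations \cite{Grad}. Olson and Hiscock \cite{OH} and Geroch and Lindblom \cite{GL} found it in relativistic theories. Ruggeri \cite{Ruggeri} and Boillat and Ruggeri \cite{BR} turned it into a general theorem on hyperbolic balance laws. For recent developments see \cite{Calzetta,MR,OD}.

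These results are usually taken to mean that a discontinuity, called a subshock, must appear in the flow. However, they are statements about an ordinary differential equation. They do not exclude a solution that stays smooth and never settles down, for instance by oscillating or by steepening forever. Oliveira and Denicol \cite{OD} recently observed the subshock in simulations starting from discontinuous data. We know of no proof that a shock above the critical speed forces smooth solutions to break down.

The available breakdown theorems are of a different kind, since they choose the data for the purpose. B\"arlin \cite{Barlin} and Bemfica \cite{Bemfica} obtain gradient blowup in one dimension from data so steep that relaxation has no time to act. Disconzi, Hoang, and Radosz \cite{DHR} adapt the virial method of \cite{Sideris85,GTZ} to a fluid with bulk viscosity in $3+1$ dimensions. They show that certain data with very large velocity lead to a singularity or to a loss of causality. Non-relativistic results in the same spirit are given in \cite{HRW,Barlin2,LDN}. None of these works detects the critical speed. Our purpose is to close this gap.

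\begin{quotation}
\textbf{Main result (Theorems \ref{T:Main} and \ref{T:Sharp}).} Consider the conformal Israel-Stewart equations in plane symmetry, and let $c_0$ be the largest characteristic speed of an equilibrium state at rest. Fix two equilibrium states at $x=\pm\infty$. If their ideal Riemann solution contains a shock whose speed relative to the fluid ahead exceeds $c_0$, then \emph{every} admissible initial-data set with these end states leads to breakdown in finite time. For each single shock slower than $c_0$ there is a global smooth solution.
\end{quotation}

We take our strategy from \cite{DHR}, where it has two parts. The first is to follow a moment of the energy density, driven by the ideal part of the fluid, until it contradicts the finite speed of the front. The second is to control the viscous stress without knowing anything about $\del_\alpha u^\alpha$, by solving a transport equation in the space of thermodynamic states.

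To reach a sharp threshold we modify both parts. We use the transport equation to build an exact entropy, which shows that the viscous stress is negligible on average. We then compare the moment with that of the ideal Riemann solution, instead of a constant state. The difference satisfies a wave inequality along the ideal characteristics, and this implies that the viscous front cannot lag behind the ideal shock. The use of convexity and of the positivity of the one-dimensional wave kernel goes back to Sideris \cite{Sideris85}. Entropy dissipation was used in virial arguments in \cite{HRW,Barlin2}.

Section \ref{S:Setting} introduces the equations, states the results, and discusses their scope. Section \ref{S:Proof} proves the results in plane symmetry. Section \ref{S:3D} treats solutions without symmetry.

\section{Setting and statement of the results}\label{S:Setting}

\begin{notation}
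We work in Minkowski space with metric $g^{\alpha\beta}=\operatorname{diag}(-1,1,1,1)$ and write $t=x^0$. For a four-velocity $u$ we set $D=u^\alpha\del_\alpha$, $\Theta=\del_\alpha u^\alpha$, and $\Delta^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$. Angular brackets denote the part of a two-tensor that is symmetric, trace-free, and orthogonal to $u$. The shear tensor is $\sigma^{\alpha\beta}=\del^{\langle\alpha}u^{\beta\rangle}$. The letter $\pi$ always denotes a viscous stress.
\end{notation}

\subsection{The equations of motion}
The unknowns are the energy density $\rho>0$, the four-velocity $u$, and the shear stress $\pi^{\alpha\beta}=\pi^{\langle\alpha\beta\rangle}$.

\begin{definition}[The conformal Israel-Stewart equations]
These are
\begin{gather}
\del_\alpha T^{\alpha\beta}=0,\qquad T^{\alpha\beta}=\rho u^\alpha u^\beta+\tfrac13\rho\Delta^{\alpha\beta}+\pi^{\alpha\beta},\label{E:Cons}\\
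\tau\Big((D\pi)^{\langle\alpha\beta\rangle}+\tfrac43\Theta\pi^{\alpha\beta}+3b\,\pi^{\gamma\langle\alpha}\sigma^{\beta\rangle}{}_\gamma\Big)+\pi^{\alpha\beta}=-2\eta\sigma^{\alpha\beta},\label{E:Relax}
\end{gather}
with relaxation time $\tau=\tau_0\rho^{-1/4}$ and shear viscosity $\eta=\frac34a\tau\rho$.
\end{definition}

\begin{assumption}\label{A:Coeff}
The constants satisfy $\tau_0>0$, $b\ge0$, and $0<a<8/9$.
\end{assumption}

The largest characteristic speed of an equilibrium state at rest is $c_0$, where
\[
c_0^2=\tfrac13+\tfrac34a .
\]
Thus $a<8/9$ says that equilibrium is strictly causal. Kinetic theory suggests $a=16/45$ and $b=10/21$ \cite{DNMR}, so that $c_0^2=3/5$. The choice $b=0$ gives the minimal model used in \cite{OD}.

\subsection{Plane symmetry}
Let the fields depend only on $t$ and $x=x^1$, with
\begin{gather*}
u=(\cosh\phi,\sinh\phi,0,0),\qquad n=(\sinh\phi,\cosh\phi,0,0),\\
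\pi^{\alpha\beta}=\tfrac12\pi\,(3n^\alpha n^\beta-\Delta^{\alpha\beta}).
\end{gather*}
Put $N=n^\alpha\del_\alpha$, so that $\Theta=N\phi$. Let $P=p(\rho)+\pi$ be the longitudinal pressure, where $p(\rho)=\rho/3$. The components $T^{00}$, $T^{01}$, $T^{11}$ are
\begin{equation}\label{E:EMK}
\begin{gathered}
E=\rho+(\rho+P)\sinh^2\phi,\qquad M=(\rho+P)\sinh\phi\cosh\phi,\\
K=P+(\rho+P)\sinh^2\phi,
\end{gathered}
\end{equation}
and \eqref{E:Cons} becomes
\begin{equation}\label{E:Cons1}
\del_tE+\del_xM=0,\qquad \del_tM+\del_xK=0 .
\end{equation}
Equation \eqref{E:Relax} becomes $D\pi+\big(a\rho+(\frac43+b)\pi\big)\Theta=-\pi/\tau$. In terms of $\chi=\pi/\rho$, the whole system reads
\begin{align}
D\rho+(\rho+P)N\phi&=0,\label{E:1}\\
(\rho+P)D\phi+NP&=0,\label{E:2}\\
D\chi+g(\chi)N\phi&=-\chi/\tau,\qquad g(\chi):=a+b\chi-\chi^2.\label{E:3}
\end{align}
Let $\chi_-<0<\chi_+$ be the roots of $g$. They are familiar as the early-time fixed points of Bjorken flow \cite{HS}. By Assumption \ref{A:Coeff}, $\chi_-\ge-\sqrt a>-1$.

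For $\Psi=(\log\rho,\phi,\chi)$, the system has the form
\begin{equation}\label{E:Matrix}
D\Psi+\mathcal C\,N\Psi=\begin{pmatrix}0\\0\\-\chi/\tau\end{pmatrix},\qquad
\mathcal C=\begin{pmatrix}0&\frac43+\chi&0\\ \frac{1/3+\chi}{4/3+\chi}&0&\frac1{4/3+\chi}\\0&g(\chi)&0\end{pmatrix}.
\end{equation}
The eigenvalues of $\mathcal C$ are $0$ and $\pm c(\chi)$, where
\begin{equation}\label{E:c}
c(\chi)^2=\frac13+\chi+\frac{g(\chi)}{4/3+\chi}=\frac13+\frac{a+(4/3+b)\chi}{4/3+\chi}.
\end{equation}
The function $c^2$ is increasing for $\chi>-4/3$. It satisfies $c(0)=c_0$ and $c(\chi_\pm)^2=\frac13+\chi_\pm$.

\subsection{Ideal shocks}\label{S:Ideal}
In this subsection $p(\rho)$ may be any smooth function with
\begin{equation}\label{E:p}
p>0,\qquad 0<p'<1,\qquad p''\ge0 .
\end{equation}
The relativistic Euler equations are \eqref{E:EMK}--\eqref{E:Cons1} with $\pi=0$. At a state $U=(\rho,\phi)$ their characteristic speeds are
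\[
\lambda_1(U)=\tanh(\phi-\theta),\qquad\lambda_2(U)=\tanh(\phi+\theta),\qquad \tanh\theta=\sqrt{p'(\rho)} .
\]

\begin{definition}[End states generating a shock]\label{D:Shock}
The pair $(U_-,U_+)$ \emph{generates a shock of speed $w$} if the Euler equations have a weak solution $\bar U(\xi)$, $\xi=x/t$, of the following form. There are numbers $\xi_-\le\xi_+<w$ and a state $U_m\neq U_+$ such that
\[
\bar U=U_-\ \text{ for }\xi<\xi_-,\qquad \bar U=U_m\ \text{ for }\xi_+<\xi<w,\qquad \bar U=U_+\ \text{ for }\xi>w .
\]
The Lax inequalities $\lambda_1(U_m)<w<\lambda_2(U_m)$ and $\lambda_2(U_+)<w$ hold. The left wave is one of the following:
\begin{enumerate}
\item[(i)] a rarefaction: $\bar U$ is continuous for $\xi<w$, and on $[\xi_-,\xi_+]$ it is smooth with $\lambda_1(\bar U(\xi))=\xi$;
\item[(ii)] a shock: $\xi_-=\xi_+$ and $\lambda_1(U_m)<\xi_-<\lambda_1(U_-)$.
\end{enumerate}
Case (i) includes the \emph{single shock}, for which $\xi_-=\xi_+$ and $U_-=U_m$.
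\end{definition}

For $p=\rho/3$, every Riemann problem has a unique solution made of Lax shocks and rarefactions \cite{ST}. Definition \ref{D:Shock} then says that its right wave is a shock. The case where the left wave is the shock of interest follows by reflection. The speed of the shock relative to the fluid ahead is
\[
v_*=\tanh(\artanh w-\phi_+).
\]
We call the shock \emph{supercritical} if $v_*>c_0$ and \emph{subcritical} if $v_*<c_0$.

\subsection{Admissible data}
We return to $p=\rho/3$ and write $\Psi_\pm=(\log\rho_\pm,\phi_\pm,0)$.

\begin{definition}[Admissible data]
A smooth function $\mathring\Psi=(\log\mathring\rho,\mathring\phi,\mathring\chi)$ on $\R$ is an \emph{admissible initial-data set with end states $U_\pm$} if $\chi_-<\mathring\chi<\chi_+$, and $\mathring\Psi-\Psi_\pm$ and its first two derivatives decay exponentially as $x\to\pm\infty$.
\end{definition}

In particular, data in local equilibrium, $\mathring\chi=0$, are allowed. By a \emph{smooth solution} we mean any smooth $\Psi$ satisfying \eqref{E:1}--\eqref{E:3}. We impose no bounds on it, and no condition of causality or hyperbolicity.

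\subsection{Statement of the results}

\begin{theorem}[Breakdown above the critical speed]\label{T:Main}
Let Assumption \ref{A:Coeff} hold, and let $(U_-,U_+)$ generate a supercritical shock. For every admissible initial-data set $\mathring\Psi$ with end states $U_\pm$ there is a finite $T_*$ with the following properties.

1) No smooth solution with data $\mathring\Psi$ exists on $[0,T]\times\R$ for $T>T_*$.

2) If $\mathring\Psi=\Psi_+$ for all large $x$, then $T_*$ can be chosen independently of $\tau_0\in(0,1]$.

3) If $-\frac13<\chi_-$ and $\chi_+<\frac23$, then there is a unique maximal smooth solution. It is defined on $[0,T_0)\times\R$ with $0<T_0\le T_*$, it is strictly causal, and
\[
\sup_{[0,T_0)\times\R}\big(|\del_t\Psi|+|\del_x\Psi|\big)=\infty .
\]
\end{theorem}

The number $c_0$ cannot be lowered.

\begin{theorem}[Sharpness]\label{T:Sharp}
Let Assumption \ref{A:Coeff} hold, and let $(U_-,U_+)$ generate a single shock with $v_*\ne c_0$. Then some admissible initial-data set with end states $U_\pm$ has a smooth solution on $[0,\infty)\times\R$ if and only if the shock is subcritical.
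\end{theorem}

The global solution in Theorem \ref{T:Sharp} is the steady profile studied in \cite{OH,OD}. What is new is the ``only if'' part. Our last result needs no symmetry.

\begin{theorem}[Breakdown without symmetry]\label{T:3D}
Let Assumption \ref{A:Coeff} hold with $b=0$. Let $\bar\rho,R>0$ and $t_*=R/(1-c_0)$. Consider $C^1$ data on $\R^3$ that satisfy $\pi^{\alpha\beta}\pi_{\alpha\beta}<\frac32a\rho^2$, and that equal the equilibrium at rest with density $\bar\rho$ for $|x|\ge R$. If
\begin{equation}\label{E:3Dcond}
\int_{x^1>0}\Big(x^1(T^{00}-\bar\rho)-t_*(T^{00}-\bar\rho-T^{01})\Big)\,dx>\frac83\bar\rho\,t_*^4
\end{equation}
at $t=0$, then \eqref{E:Cons}--\eqref{E:Relax} has no $C^1$ solution with these data on $[0,t_*]\times\R^3$. Condition \eqref{E:3Dcond} is stable under small uniform perturbations supported in $|x|\le R$. It holds for some smooth data with $\rho=\bar\rho$, $\pi^{\alpha\beta}=0$, and arbitrarily small first derivatives.
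\end{theorem}

\subsection{Physical and mathematical significance of our results}
Supercritical shocks are not extreme. For $p=\rho/3$ the jump conditions give
\[
v_*^2=\frac{3\rho_m+\rho_+}{3(\rho_m+3\rho_+)} .
\]
When $c_0^2=3/5$, the shock is therefore supercritical exactly if $\rho_m/\rho_+>11/3$. For two states at rest this means $\rho_-/\rho_+>13.7$ approximately, or a temperature ratio above about $1.92$. If the temperatures differ by a factor of two, no smoothing of the interface prevents breakdown. By part 2) of Theorem \ref{T:Main}, lowering the viscosity at fixed $a$ and $b$ does not postpone the breakdown beyond a fixed time. Hence the Euler limit cannot be taken through smooth solutions beyond that time.

The theorem of \cite{DHR} leaves open the possibility that the solution continues smoothly after losing causality. Theorems \ref{T:Main} and \ref{T:3D} exclude every smooth continuation, causal or not. They also concern fluids without a conserved particle number, to which the estimate of \cite{DHR} does not apply. Local well-posedness in $3+1$ dimensions is studied in \cite{Cordeiro}; Theorem \ref{T:3D} does not rely on it.

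We also indicate what is not proved. The hypothesis of part 3) holds, for example, if $b=0$ and $a<1/9$, which covers the supercritical simulations of \cite{OD}. For other coefficients we do not decide whether hyperbolicity or causality is lost before the solution ceases to exist. We do not treat $v_*=c_0$, and we do not claim that all data with subcritical end states give global solutions. We do not claim that \eqref{E:3Dcond} is sharp. Finally, our comparison principle needs a barotropic equilibrium pressure, so it does not apply to Grad's system.

\section{Proof of Theorems \ref{T:Main} and \ref{T:Sharp}}\label{S:Proof}

We deduce Theorem \ref{T:Main} from a statement in which no relaxation equation appears. It says that a front cannot remain behind the ideal shock. We write $E_\pm$, $E_m$, and so on, for the values of \eqref{E:EMK} at $U_\pm$ and $U_m$ with $\pi=0$.

\begin{theorem}\label{T:General}
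Let $p$ satisfy \eqref{E:p}, and let $(U_-,U_+)$ generate a shock of speed $w$. Fix $\lambda\in(\xi_+,w)$, $\kappa\in(0,1)$, and $C_0>0$. Let $\rho>0$, $\phi$, $\pi$, and $s$ be $C^1$ functions on $[0,T]\times\R$. Assume that \eqref{E:Cons1} holds with $P=p(\rho)+\pi$, and that:
\begin{enumerate}
\item[(H1)] $\kappa\rho\le\rho+P\le\rho/\kappa$.
\item[(H2)] $\del_\alpha(su^\alpha)\ge\kappa\pi^2/(1+\rho)$ and $su^0\le C_0(1+E)$.
\item[(H3)] At $t=0$ we have $E+|s|u^0\le C_0$ and
\[
\int_{\pm x>0}\big(|E-E_\pm|+|M-M_\pm|\big)\,dx\le C_0 .
\]
\item[(H4)] $\displaystyle\int_0^T\big(|E-E_+|+|M-M_+|+|K-K_+|\big)(t,\lambda t)\,dt\le C_0$.
\end{enumerate}
Then $T$ is bounded by a constant depending only on $p$, $U_\pm$, $\lambda$, $\kappa$, and $C_0$.
\end{theorem}

\begin{remark}
In the original theory of \cite{IS}, with both bulk and shear viscosity, the second law holds by construction. Let $\zeta$ be the bulk viscosity, $\vartheta$ the temperature, and $s_{\mathrm{eq}}$ the equilibrium entropy density. Then (H2) follows from (H1) whenever $(\zeta+\eta)\vartheta\le C(1+\rho)$ and $s_{\mathrm{eq}}\le C(\rho^{1/2}+\rho)$. For the system \eqref{E:1}--\eqref{E:3}, all four hypotheses will be derived from the equations.
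\end{remark}

\subsection{A priori estimates}
In this subsection $\Psi$ is a smooth solution on $[0,T]\times\R$ with admissible data.

\begin{proposition}\label{P:Interval}
We have $\chi_-<\chi<\chi_+$ everywhere. In particular,
\begin{equation}\label{E:H1}
\tfrac13\rho\le\rho+P\le(\tfrac43+\chi_+)\rho,\qquad E\ge\tfrac13\rho\cosh^2\phi .
\end{equation}
\end{proposition}

\begin{proof}
Flow lines are timelike, so each of them reaches $t=0$. Suppose that $\chi$ attains $\chi_+$ for a first time along one of them. Then $D\chi\ge0$ at that point, whereas \eqref{E:3} gives $D\chi=-\chi_+/\tau<0$. The argument for $\chi_-$ is the same. The bounds \eqref{E:H1} follow from $\rho+P=(\frac43+\chi)\rho$ and $\chi_->-1$.
\end{proof}

A pointwise bound on $\pi$ does not suffice for a sharp threshold. Following \cite{DHR}, we introduce the operator
\[
\mathcal T=(\tfrac43+\chi)\rho\,\del_\rho+g(\chi)\,\del_\chi
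\]
on the space of states. By \eqref{E:1} and \eqref{E:3}, every function $f(\rho,\chi)$ satisfies
\begin{equation}\label{E:Tf}
\del_\alpha(fu^\alpha)=(f-\mathcal Tf)\,\Theta-\frac\chi\tau\,\del_\chi f .
\end{equation}
The uncontrolled factor $\Theta$ disappears if $\mathcal Tf=f$. For exact entropies of this type in bulk-viscous models, see \cite{GN}.

\begin{proposition}\label{P:Entropy}
The equation $\mathcal Ts=s$ has a smooth solution on $\rho>0$, $\chi_-<\chi<\chi_+$, with $0<s\le\rho^{3/4}$ and
\[
\del_\alpha(su^\alpha)\ge\frac{c_1}{\tau_0}\,\frac{\pi^2}{\rho}.
\]
The constant $c_1>0$ depends only on $a$ and $b$.
\end{proposition}

\begin{proof}
For $s=\rho^{3/4}F(\chi)$, the equation $\mathcal Ts=s$ reads $gF'=-\frac34\chi F$. It is solved by
\[
F=\Big(1-\frac\chi{\chi_+}\Big)^{k_+}\Big(1-\frac\chi{\chi_-}\Big)^{k_-},\qquad k_\pm=\frac{3|\chi_\pm|}{4(\chi_+-\chi_-)}\in\big(0,\tfrac34\big).
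\]
Since $F(0)=1$ and $F'$ has the sign of $-\chi$, we have $0<F\le1$. By \eqref{E:Tf},
\[
\del_\alpha(su^\alpha)=\frac3{4\tau_0}\,\rho\chi^2\,\frac Fg .
\]
Now $g=a(1-\chi/\chi_+)(1-\chi/\chi_-)$ and $k_\pm<1$. Hence $F/g$ has a positive lower bound on $(\chi_-,\chi_+)$.
\end{proof}

Next we control the front. Put $\lambda_f=\tanh(\phi_++\artanh c_0)$. The shock is supercritical exactly when $w>\lambda_f$.

\begin{lemma}\label{L:Front}
Let $\lambda'\in(\lambda_f,1)$. There are $R$, $C$, and $\nu>0$, independent of $T$ and determined by $\lambda'$, the data, and the coefficients, such that
\[
|\Psi-\Psi_+|\le Ce^{-\nu(x-R-\lambda't)}\qquad\text{for }x\ge R+\lambda't .
\]
If $\mathring\Psi=\Psi_+$ for $x\ge R$, then $\Psi=\Psi_+$ for $x\ge R+\lambda't$.
\end{lemma}

\begin{proof}
For $\chi$ near $0$, the matrix
\[
H=\operatorname{diag}\Big(\frac{1/3+\chi}{4/3+\chi},\ \frac43+\chi,\ \frac1g\Big)
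\]
is positive definite and $H\mathcal C$ is symmetric. Set
\[
A^0=H(\cosh\phi+\mathcal C\sinh\phi),\qquad A^1=H(\sinh\phi+\mathcal C\cosh\phi).
\]
At $\Psi_+$, the matrix $A^0$ is positive definite because $c_0<1$. The eigenvalues of $(A^0)^{-1}A^1$ there are $\tanh\phi_+$ and $\tanh(\phi_+\pm\artanh c_0)$. Fix $\lambda''\in(\lambda_f,\lambda')$. In a neighborhood of $\Psi_+$ we then have $A^0>0$ and $-A^0\le A^1\le\lambda''A^0$.

In this neighborhood, $V=\Psi-\Psi_+$ satisfies $\del_tV+(A^0)^{-1}A^1\del_xV=G(V)$ with $G(0)=0$ and
\[
A^0(\Psi_+)G'(0)=-\operatorname{diag}\Big(0,0,\frac1{a\,\tau(\rho_+)}\Big)\le0 .
\]
Define $q^\alpha=\sum_{j=0}^2\del_x^jV\cdot A^\alpha\del_x^jV$ for $\alpha=0,1$. Suppose that $|V|+|\del_xV|\le\delta$, with $\delta$ small. Differentiating the equation twice, and using the sign just noted for the linear part of $G$, we get
\[
\del_tq^0+\del_xq^1\le C\delta\,q^0 .
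\]

Choose $\nu>0$ so that $q^0(0,x)\le Ce^{-4\nu x}$ for large $x$, and let $\omega=e^{2\nu(x-R-\lambda't)}$. Fix $\delta$ so small that $C\delta\le2\nu(\lambda'-\lambda'')$. Then $\del_t(\omega q^0)+\del_x(\omega q^1)\le0$. We integrate this over the trapezoid with time slices $I_t=[R+\lambda't,X-t]$, where $X\ge R+2T+1$. Both lateral fluxes have a favorable sign, and $|I_t|\ge1$. By Sobolev's inequality,
\[
\sup_{I_t}\,\omega\,(|V|+|\del_xV|)^2\le C\int_{I_t}\omega q^0\,dx\le C\int_R^\infty(\omega q^0)(0,x)\,dx\le Ce^{-4\nu R}.
\]
On $I_t$ we have $\omega\ge1$. If $R$ is large, the right side is below $\delta^2/4$, and the assumption $|V|+|\del_xV|\le\delta$ is recovered by continuity in $t$. We then let $X\to\infty$. If $\mathring\Psi=\Psi_+$ for $x\ge R$, the initial integral vanishes and the same argument gives $V=0$.
\end{proof}

\subsection{Comparison with the ideal solution}
We now work under the hypotheses of Theorem \ref{T:General}. The letter $C$ denotes constants depending only on the quantities listed there.

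It is convenient to replace $(t,x)$ by $(t+1,x+\lambda)$ and to rename the final time $T$. The functions are then defined on $[1,T]\times\R$, and (H3) holds at $t=1$ with another constant. The line in (H4) is still $x=\lambda t$. Note that $|\lambda|<1$ and $|\xi_\pm|<1$.

\begin{lemma}\label{L:Average}
For $1\le L\le T$,
\[
I(L):=\int_1^L\int_{|x|\le2L}|\pi|\,dx\,dt\le CL^{3/2}.
\]
\end{lemma}

\begin{proof}
By (H1) we have $E\ge\rho$ and $E\ge\kappa\rho\cosh^2\phi$, and hence $|M|\le\kappa^{-2}E$. Integrating $\del_tE+\del_xM=0$ over a trapezoid whose sides have speed $\kappa^{-2}$, we obtain
\begin{equation}\label{E:Energy}
\int_{|x|\le4L}E(t,x)\,dx\le CL\qquad(1\le t\le L).
\end{equation}
Let $h_0$ be smooth and non-increasing, with $h_0=1$ on $(-\infty,3]$ and $h_0=0$ on $[4,\infty)$. Put $h=h_0((t+|x|)/L)$. Since $|u^1|\le u^0$, we have $0\le-Dh\le Cu^0/L$. By (H2), (H3), and \eqref{E:Energy},
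\[
\kappa\int_1^L\!\!\int\frac{h\,\pi^2}{1+\rho}\,dx\,dt\le\Big[\int h\,su^0\,dx\Big]_{t=1}^{t=L}+\int_1^L\!\!\int s\,(-Dh)\,dx\,dt\le CL .
\]
On the rectangle defining $I(L)$ we have $h=1$, and the integral of $1+\rho$ over it is at most $CL^2$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

The next inequality is the only place where convexity of $p$ is used.

\begin{lemma}\label{L:Convex}
Let $(\bar\rho,\bar\phi)$ be an equilibrium state, with components $\bar E,\bar M,\bar K$ and Euler speeds $\lambda_1,\lambda_2$. Every state $(\rho,\phi,\pi)$ with $\rho+P\ge0$ satisfies
\[
(K-\bar K)-(\lambda_1+\lambda_2)(M-\bar M)+\lambda_1\lambda_2(E-\bar E)\ge-|\pi| .
\]
\end{lemma}

\begin{proof}
Let $\tanh^2\theta=p'(\bar\rho)$, $\theta>0$, and $\psi=\phi-\bar\phi$. For $\alpha,\beta\in\{0,1\}$ we have $T^{\alpha\beta}=\rho u^\alpha u^\beta+Pn^\alpha n^\beta$. We contract this with the two covectors $(-\sinh(\bar\phi\pm\theta),\cosh(\bar\phi\pm\theta))$. Their values on $u$ and $n$ are $\sinh(\psi\mp\theta)$ and $\cosh(\psi\mp\theta)$. The result is
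\begin{multline*}
(\sinh^2\bar\phi+\cosh^2\theta)\big(K-(\lambda_1+\lambda_2)M+\lambda_1\lambda_2E\big)\\
=(\rho+P)\sinh^2\psi+\cosh^2\theta\,\big(P-p'(\bar\rho)\rho\big).
\end{multline*}
Subtract the same identity for the equilibrium state. The expression in the lemma then equals
\[
\frac{(\rho+P)\sinh^2\psi+\cosh^2\theta\,\big(\pi+p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)\big)}{\sinh^2\bar\phi+\cosh^2\theta}.
\]
This is at least $-|\pi|$, because $p$ is convex.
\end{proof}

From now on $\bar E,\bar M,\bar K$ are the components of the Riemann solution $\bar U(x/t)$. Both $(E,M,K)$ and $(\bar E,\bar M,\bar K)$ are locally bounded weak solutions of \eqref{E:Cons1}. Applying the Poincar\'e lemma twice, we find a function $Z$ on $[1,T]\times\R$, with locally Lipschitz gradient, such that
\begin{equation}\label{E:Z}
\del_x^2Z=E-\bar E,\qquad\del_t\del_xZ=-(M-\bar M),\qquad\del_t^2Z=K-\bar K .
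\end{equation}
We normalize $Z$ so that $Z$ and $\del Z$ vanish at $(1,\lambda)$. Up to terms affine in $x$, $Z$ is a moment of $E-\bar E$ over an interval ending at $x$, and the last equation in \eqref{E:Z} is a local virial identity. By (H3),
\begin{equation}\label{E:Zinit}
|\del Z(1,x)|\le C,\qquad|Z(1,x)|\le C(1+|x|).
\end{equation}

\begin{lemma}\label{L:Line}
The jump $J=E_m-E_+$ is positive. On the line $x=\lambda t$,
\[
Z\le-\tfrac12J(w-\lambda)^2t^2+Ct,\qquad\del_tZ+\lambda_2(U_m)\,\del_xZ\ge-C .
\]
\end{lemma}

\begin{proof}
The jump conditions give $M_m-M_+=wJ$ and $K_m-K_+=w^2J$. Apply Lemma \ref{L:Convex} to the state $U_+$, with $U_m$ as the reference state. This gives
\[
J\,(w-\lambda_1(U_m))(\lambda_2(U_m)-w)\ge0,
\]
so $J\ge0$ by the Lax inequalities. If $J=0$, the two states have the same energy-momentum tensor and therefore coincide. Hence $J>0$.

Let $Z_0=-\frac12J(wt-x)^2$. Near the line $x=\lambda t$ we have $\bar U=U_m$. There the second derivatives of $Z-Z_0$ are $E-E_+$, $-(M-M_+)$, and $K-K_+$. Integrating along the line and using (H4), we get $|\del(Z-Z_0)|\le C$ and $|Z-Z_0|\le Ct$. It remains to note that on this line
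\[
\del_tZ_0+\lambda_2(U_m)\,\del_xZ_0=J(w-\lambda)(\lambda_2(U_m)-w)\,t\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:General}]
We show that $Z(T,\lambda T)\ge-CT^{3/2}$. Together with Lemma \ref{L:Line}, this bounds $T$.

\smallskip
\emph{Step 1: a wave inequality.} For $\xi\le\lambda$ put $\Lambda_i(\xi)=\lambda_i(\bar U(\xi))$ and $D_i=\del_t+\Lambda_i(x/t)\del_x$. Consider the regions
\[
\Omega_-=\{x/t<\xi_-\},\qquad\Omega_0=\{\xi_-<x/t<\xi_+\},\qquad\Omega_m=\{\xi_+<x/t\le\lambda\},
\]
of which $\Omega_0$ may be empty. In each of them $D_1\Lambda_2=0$. Indeed, $\Lambda_2$ is constant in $\Omega_-$ and $\Omega_m$, while in $\Omega_0$ the field $D_1$ is tangent to the rays $x/t=\text{const}$. By \eqref{E:Z} and Lemma \ref{L:Convex}, the function $Y=D_2Z$ satisfies
\begin{equation}\label{E:Wave}
D_1Y=\del_t^2Z+(\Lambda_1+\Lambda_2)\del_t\del_xZ+\Lambda_1\Lambda_2\del_x^2Z\ge-|\pi|
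\end{equation}
in each region.

\smallskip
\emph{Step 2: a characteristic of the second family.} We have $\xi\le\Lambda_1(\xi)$ in $\Omega_-\cup\Omega_0$, and $\xi<w<\Lambda_2(\xi)$ in $\Omega_m$. So there is $\delta>0$ such that $\Lambda_2-\xi\ge\delta$ and $\Lambda_2-\Lambda_1\ge\delta$ in all three regions. Let $\xi(t)$ solve
\[
t\,\xi'=\Lambda_2(\xi)-\xi,\qquad\xi(T)=\lambda,
\]
on $[1,T]$, and put $\gamma(t)=t\xi(t)$. Then $\gamma'=\Lambda_2$ and $|\gamma|\le2T$. Since $\xi(t)$ is increasing, the curve $x=\gamma(t)$ lies in $x\le\lambda t$ and meets each region during at most one time interval. As $Z$ is $C^1$, \eqref{E:Zinit} gives
\begin{equation}\label{E:Zlower}
Z(T,\lambda T)\ge-CT+\int_1^TY(t,\gamma(t))\,dt .
\end{equation}

\smallskip
\emph{Step 3: characteristics of the first family.} Suppose that $(t,\gamma(t))$ lies in the interior of one of the regions. We follow backward from this point the straight line
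\[
t'\mapsto(t',X(t,t')),\qquad X(t,t')=\gamma(t)-\Lambda_1(\xi(t))\,(t-t').
\]
\begin{itemize}
\item In $\Omega_-$ we have $\xi<\lambda_1(U_-)$, so $X/t'$ decreases as $t'$ decreases. The line stays in $\Omega_-$ until $t'=1$.
\item In $\Omega_0$ the line is a ray. It stays in $\Omega_0$ until $t'=1$.
\item In $\Omega_m$ we have $\xi>\lambda_1(U_m)$, so $X/t'$ increases as $t'$ decreases. The line stays in $\Omega_m$ until it reaches $t'=1$ or $x=\lambda t'$.
\end{itemize}
Call the resulting segment $\ell_t$. It is an integral curve of $D_1$. At its lower end $Y\ge-C$, by \eqref{E:Zinit} or by Lemma \ref{L:Line}. Hence \eqref{E:Wave} yields
\begin{equation}\label{E:Ylower}
Y(t,\gamma(t))\ge-C-\int_{\ell_t}|\pi|\,dt' .
\end{equation}

\smallskip
\emph{Step 4: the viscous error.} All segments lie in the causal past of $(T,\lambda T)$, and thus in $|x|\le2T$. Those in $\Omega_0$ lie in $|x|\le t'$. In $\Omega_-$ and $\Omega_m$ we have $\del_tX=\Lambda_2-\Lambda_1\ge\delta$. In $\Omega_0$ we have $X=t'\xi(t)$, so that $\del_tX\ge\delta t'/T$. Within each region we may therefore change variables from $t$ to $x=X(t,t')$ at fixed $t'$. This gives
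\[
\int_1^T\!\!\int_{\ell_t}|\pi|\,dt'\,dt\le\frac{I(T)}\delta+\frac T\delta\int_1^T\frac1{t'}\int_{|x|\le t'}|\pi|\,dx\,dt' .
\]
By Lemma \ref{L:Average}, the range $2^j\le t'\le\min(2^{j+1},T)$ contributes at most $C2^{j/2}$ to the last double integral. Summing over $j$, we see that the right side is at most $CT^{3/2}$.

Combining this with \eqref{E:Zlower}, \eqref{E:Ylower}, and Lemma \ref{L:Line}, we arrive at
\[
\tfrac12J(w-\lambda)^2T^2\le CT^{3/2}.
\]
Since $J>0$ and $\lambda<w$, the theorem follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Since $w>\lambda_f$, we can choose $\lambda_f<\lambda'<\lambda<w$ with $\lambda>\xi_+$. Translate $x$ so that $R=0$ in Lemma \ref{L:Front}. Let $\Psi$ be a smooth solution on $[0,T]\times\R$, and let $s$ be as in Proposition \ref{P:Entropy}.

Hypothesis (H1) follows from \eqref{E:H1}. Hypothesis (H2) follows from Proposition \ref{P:Entropy} and
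\[
su^0\le(\rho\cosh^2\phi)^{3/4}\le1+3E .
\]
Hypothesis (H3) holds because the data are admissible. Finally, Lemma \ref{L:Front} gives $|\Psi-\Psi_+|(t,\lambda t)\le Ce^{-\nu(\lambda-\lambda')t}$, which implies (H4). None of the constants depends on $T$, so Theorem \ref{T:General} proves 1).

Under the assumption of 2), the translation does not depend on $\tau_0$ and the integral in (H4) vanishes. The constants in (H1)--(H3) are uniform for $\tau_0\le1$. This proves 2).

Under the assumption of 3), \eqref{E:c} gives $0<c^2<1$ in a neighborhood of $[\chi_-,\chi_+]$. There \eqref{E:Matrix} can be solved for $\del_t\Psi$ and is strictly hyperbolic, with subluminal speeds $\tanh\phi$ and $\tanh(\phi\pm\artanh c)$. We use the classical theory of such systems in one dimension \cite[Chapter 4]{Hormander}. Smooth data that are bounded in $C^1$, with values in a compact subset of the region of strict hyperbolicity, have a unique local smooth solution. It can be continued as long as these bounds persist. By Proposition \ref{P:Interval}, $\chi$ remains in $[\chi_-,\chi_+]$, and by 1) the maximal time $T_0$ is at most $T_*$. If $\del\Psi$ were bounded on $[0,T_0)\times\R$, then so would be $\Psi$, and the solution would extend past $T_0$.
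\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sharp}]
The supercritical case is contained in Theorem \ref{T:Main}. For the subcritical case we construct the steady profile; the computation for $b=0$ is in \cite{OD}.

After a boost and a reflection, the shock is at rest and the fluid crosses it from left to right. It enters with velocity $v_1=v_*\in(1/\sqrt3,c_0)$ and leaves with velocity $v_2$. Both states have the same components $M>0$ and $K$. We look for a time-independent solution with these constant values, so that \eqref{E:1} and \eqref{E:2} hold automatically. With $v=\tanh\phi$, \eqref{E:EMK} gives
\[
\rho=\frac Mv-K,\qquad P=K-Mv,\qquad\pi=\frac{-3Mv^2+4Kv-M}{3v}.
\]
The last expression vanishes at $v_1$ and $v_2$. Hence $v_2=1/(3v_1)<v_1$ and
\[
\chi=\frac{M(v_1-v)(v-v_2)}{v\rho}.
\]
The function $\rho$ is decreasing in $v$ and positive at $v_1$. So $\rho>0$ and $\chi\ge0$ on $[v_2,v_1]$.

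Equations \eqref{E:1} and \eqref{E:2} give $v\chi_x=(\frac43+\chi)(\frac13+\chi-v^2)\phi_x$. Thus \eqref{E:3} is equivalent to
\[
(1-v^2)^{-3/2}\,(\tfrac43+\chi)\,\big(c(\chi)^2-v^2\big)\,v_x=-\chi/\tau .
\]
On $[v_2,v_1]$ we have $c(\chi)\ge c_0>v$, so the coefficient of $v_x$ is positive. The right side is negative between its simple zeros $v_2$ and $v_1$. There is consequently a smooth decreasing solution $v(x)$ on $\R$. It tends to $v_1$ at $-\infty$ and to $v_2$ at $+\infty$, exponentially fast together with all its derivatives.

At a maximum point of $\chi$, equation \eqref{E:3} gives $g(\chi)N\phi=-\chi/\tau<0$. Since $N\phi<0$, we have $g(\chi)>0$ there. Hence $0<\chi<\chi_+$ everywhere. In the original frame we obtain a global traveling wave with admissible data.
\end{proof}

\section{Solutions without symmetry}\label{S:3D}

We now prove Theorem \ref{T:3D}. Suppose that a $C^1$ solution exists on $[0,t_*]\times\R^3$, and write $|\pi|^2=\pi^{\alpha\beta}\pi_{\alpha\beta}$. When $b=0$, Proposition \ref{P:Interval} has a three-dimensional counterpart.

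\begin{proposition}\label{P:NEC}
We have $|\pi|^2<\frac32a\rho^2$ everywhere. Consequently $T^{\alpha\beta}k_\alpha k_\beta\ge0$ for every null covector $k$.
\end{proposition}

\begin{proof}
Let $\Sigma=\pi^{\alpha\beta}\sigma_{\alpha\beta}$. Equations \eqref{E:Cons} and \eqref{E:Relax} give
\[
D\rho=-\tfrac43\rho\Theta-\Sigma,\qquad\tfrac12D|\pi|^2=-\Big(\tfrac43\Theta+\tfrac1\tau\Big)|\pi|^2-\tfrac32a\rho\,\Sigma .
\]
Therefore $q=|\pi|^2/\rho^2$ satisfies
\[
Dq=-\frac{2q}\tau+(2q-3a)\frac\Sigma\rho .
\]
Where $q=3a/2$, the term containing the velocity gradient vanishes and $Dq<0$. So $q$ cannot reach this value along a flow line.

A null covector is a multiple of $u+e$, with $e$ a unit vector orthogonal to $u$. Since $\pi$ is trace-free, $|\pi(e,e)|\le\sqrt{2/3}\,|\pi|<\sqrt a\,\rho<\rho$. Thus $T(u+e,u+e)=\frac43\rho+\pi(e,e)>0$.
\end{proof}

The next lemma follows the argument of \cite{Sideris84}.

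\begin{lemma}\label{L:Cone}
The solution equals the equilibrium state for $|x|\ge R+c_0t$.
\end{lemma}

\begin{proof}
Let $r=\rho-\bar\rho$, let $\mathbf u=(u^1,u^2,u^3)$, and let $S$ be the trace-free part of the $3\times3$ matrix $(\pi^{ij})$. The constraints determine $u$ and $\pi^{\alpha\beta}$ as smooth functions of $V=(r,\mathbf u,S)$. On a compact subset of space-time, $V$ and $\del V$ are bounded and $\rho$ is bounded below. Freezing the coefficients of the equations at $V=0$, we get on such a set
\begin{gather*}
\del_tr+\tfrac43\bar\rho\operatorname{div}\mathbf u=O(|V|),\qquad\tfrac43\bar\rho\,\del_t\mathbf u+\tfrac13\nabla r+\operatorname{div}S=O(|V|),\\
\del_tS_{ij}+\tfrac34a\bar\rho\,\big(\del_iu_j+\del_ju_i-\tfrac23\delta_{ij}\operatorname{div}\mathbf u\big)=O(|V|).
\end{gather*}
Hence $\del_t\mathcal E+\operatorname{div}\mathcal F\le C\mathcal E$, where
\[
\mathcal E=\frac{r^2}{8\bar\rho}+\frac23\bar\rho|\mathbf u|^2+\frac{|S|^2}{3a\bar\rho},\qquad\mathcal F=\frac r3\,\mathbf u+S\mathbf u .
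\]
Using $|S\mathbf u|\le\sqrt{2/3}\,|S||\mathbf u|$ and the Cauchy-Schwarz inequality, we find
\[
|\mathcal F|\le c_0\Big(\frac43\bar\rho|\mathbf u|^2\Big)^{1/2}\Big(\frac{r^2}{4\bar\rho}+\frac{2|S|^2}{3a\bar\rho}\Big)^{1/2}\le c_0\,\mathcal E .
\]
Now integrate over a backward cone of speed $c_0$ whose base lies in $|x|\ge R$. Gr\"onwall's inequality gives $V=0$ in the cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3D}]
Let $\bar T^{\alpha\beta}$ be the equilibrium tensor and $W^{\alpha\beta}=T^{\alpha\beta}-\bar T^{\alpha\beta}$. By Lemma \ref{L:Cone}, $W$ is supported in $|x|\le R+c_0t\le t_*$. Consider the moment of the energy ahead of a null plane,
\[
z(t)=\int_{x^1>t}(x^1-t)\,W^{00}\,dx .
\]
Then $z(t_*)=0$. The conservation laws give
\begin{align*}
z'(t)&=\int_{x^1>t}(W^{01}-W^{00})\,dx,\\
z''(t)&=\int_{x^1=t}(W^{00}-2W^{01}+W^{11})\,dx^2\,dx^3 .
\end{align*}
By Proposition \ref{P:NEC} with $k=(1,-1,0,0)$, the last integrand is at least $-\frac43\bar\rho$. Its support has area at most $4t_*^2$. Taylor's formula now yields
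\[
z(0)+t_*z'(0)=-\int_0^{t_*}(t_*-t)\,z''(t)\,dt\le\frac83\bar\rho\,t_*^4,
\]
which contradicts \eqref{E:3Dcond}.

Stability is clear, since \eqref{E:3Dcond} is a strict inequality containing no derivatives. For an example, take $\rho=\bar\rho$, $\pi^{\alpha\beta}=0$, and $u=(\cosh\phi,\sinh\phi,0,0)$ with $\phi(x)=\phi_0(x/R)$. Here $\phi_0\ge0$ is smooth, is supported in the unit ball, and satisfies
\[
\int_{x^1>0}x^1\sinh^2\phi_0\,dx>\frac2{(1-c_0)^4}.
\]
Then $T^{01}\ge T^{00}-\bar\rho=\frac43\bar\rho\sinh^2\phi$, so \eqref{E:3Dcond} holds for every $R$. The first derivatives of these data are $O(1/R)$.
\end{proof}

\end{document}
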